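\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand\R{\mathbb R}
\newcommand\bU{\mathbf U}
\newcommand\bW{\mathbf W}
\newcommand\bK{\mathbf K}
\newcommand\one{\mathbf 1}
\newcommand\cJ{\mathcal J}
\newcommand\cR{\mathcal R}
\newcommand\cT{\mathcal T}
\newcommand\cD{\mathcal D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Fronts of a degenerate epidemic model]{The precise location of the fronts in a degenerate epidemic model with nonlocal diffusion and free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spreading solutions of the nonlocal free boundary epidemic model of Zhao, Zhang, Li and Du. If the dispersal kernel has a finite first moment and the endemic equilibrium is linearly stable, we locate both fronts up to an error $o(1)$ by means of one scalar ODE, and prove that the solution converges uniformly to the semi-wave. It follows that $h(t)-c_0t$ converges exactly when the second moment is finite; otherwise we obtain the delay with its exact constant. If the first moment is infinite, we find a necessary and sufficient condition on the kernel for the fronts to obey, for every expansion coefficient, the law suggested by the free boundary condition. The condition holds for power tails but fails for some smooth monotone kernels.
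\end{abstract}

\maketitle

\section{Introduction}

Capasso and Paveri-Fontana \cite{CP} modelled a cholera outbreak by the system $u'=-au+cv$, $v'=-bv+G(u)$, where $u$ is the concentration of the infectious agent and $v$ that of the infective humans. Ahn, Baek and Lin \cite{ABL} let the agent diffuse inside an interval with free boundaries. Using the nonlocal free boundary condition of Cao, Du, Li and Li \cite{CDLL}, Zhao, Zhang, Li and Du \cite{ZZLD} then introduced the problem
\begin{equation}\label{FB}
\begin{cases}
u_t=d\displaystyle\int_{g(t)}^{h(t)}J(x-y)u(t,y)dy-(d+a)u+cv,&t>0,\ g(t)<x<h(t),\\
v_t=-bv+G(u),&t>0,\ g(t)<x<h(t),\\
u=v=0,&t>0,\ x\in\{g(t),h(t)\},\\
h'(t)=\mu\displaystyle\int_{g(t)}^{h(t)}P(h(t)-x)u(t,x)dx,&t>0,\\
g'(t)=-\mu\displaystyle\int_{g(t)}^{h(t)}P(x-g(t))u(t,x)dx,&t>0,\\
h(0)=-g(0)=h_0,\quad (u,v)(0,\cdot)=(u_0,v_0),
\end{cases}
\end{equation}
where $P(z):=\int_z^\infty J(y)dy$. The constants $a,b,c,d,\mu,h_0$ are positive, and $u_0,v_0\in C([-h_0,h_0])$ vanish at $\pm h_0$ and are positive in between. We always assume:
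\begin{itemize}
\item[\bf(J)] $J\in C(\R)\cap L^\infty(\R)$ is even, $J\ge0$, $J(0)>0$ and $\int_\R J=1$;
\item[\bf(G1)] $G\in C^1([0,\infty))$, $G(0)=0$ and $G'>0$;
\item[\bf(G2)] $G(z)/z$ is strictly decreasing, with limit less than $ab/c$ at infinity.
\end{itemize}
It is proved in \cite{ZZLD} that \eqref{FB} has a unique global solution, which either vanishes or spreads. Spreading requires $R_0:=cG'(0)/(ab)>1$, which we assume from now on. It means that $h(t)\to\infty$, $g(t)\to-\infty$ and
\[
\bU:=(u,v)\to\bK:=(K_1,K_2)\quad\text{locally uniformly in }\R,
\]
where $K_1>0$ solves $G(K_1)=abK_1/c$ and $K_2=aK_1/c$. For every $\mu$, spreading occurs if $h_0$ is large. The dichotomy does not say where the fronts are, and this is the question we address.

The first answer was given by Du and Ni \cite{DN1}, who extended the scalar result of Du, Li and Zhou \cite{DLZ}. They showed that $h(t)/t$ and $-g(t)/t$ tend to a finite speed $c_0$ if
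\begin{itemize}
\item[\bf(J1)] $\int_0^\infty xJ(x)dx<\infty$,
\end{itemize}
and to infinity otherwise. Their theory uses the linear stability of $\bK$, that is,
\begin{itemize}
\item[\bf(G3)] $G'(K_1)<ab/c$.
\end{itemize}
This is automatic when (G2) is stated as $(G(z)/z)'<0$, as it is in \cite{DN0}. The speed $c_0$ comes from the semi-wave problem
\begin{equation}\label{SW}
\begin{cases}
\kappa\Phi'=d\displaystyle\int_0^\infty J(z-y)\Phi(y)dy-(d+a)\Phi+c\Psi,&z>0,\\
\kappa\Psi'=-b\Psi+G(\Phi),&z>0,\\
(\Phi,\Psi)(0)=(0,0),\quad(\Phi,\Psi)(\infty)=\bK.
\end{cases}
\end{equation}
By \cite[Theorems 1.1, 1.2 and Example 2]{DN0} (see also \cite{DN1}), under (G3) there is $\kappa^*\in(0,\infty]$ such that \eqref{SW} has a unique monotone solution $\bW_\kappa=(\Phi_\kappa,\Psi_\kappa)$ for each $\kappa\in(0,\kappa^*)$. If (J1) also holds, there is a unique $c_0\in(0,\kappa^*)$ with
\begin{equation}\label{c0}
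c_0=\mu\int_0^\infty P(z)\Phi_{c_0}(z)dz.
\end{equation}
(The structural hypotheses of those theorems need $(G(z)/z)'<0$ only at $z=K_1$.) We write $\bW=(\Phi,\Psi):=\bW_{c_0}$.

Finer estimates are known for the Fisher--KPP equation \cite{DNJ} and for classes of cooperative systems \cite{DN0,DN3}. There $c_0t-h(t)$ is bounded when $J$ has a finite second moment. When $J$ is comparable to $|x|^{-\gamma}$, it lies between two positive multiples of $\ln t$ if $\gamma=3$, and of $t^{3-\gamma}$ if $2<\gamma<3$. As stated in \cite{DN0}, these estimates exclude \eqref{FB}, whose first equation is linear. To our knowledge, neither the convergence of $h(t)-c_0t$ nor the constant in the delay has been obtained, even in the scalar case. For local diffusion, convergence was proved by Du, Matsuzawa and Zhou \cite{DMZ}. In the accelerated case, exact rates are known in the scalar case for kernels with prescribed power or logarithmic tails \cite{DNM}; see \cite{DNW,DP2} for systems and \cite{CDN} for fractional diffusion.

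Our results prescribe no particular form for the tail. Put
\[
M(\ell):=\int_0^\ell P(z)dz,\qquad E(\ell):=\int_\ell^\infty P(z)dz,\qquad N(\ell):=\int_0^\ell E(z)dz.
\]
Then $M(\infty)=\int_0^\infty xJ(x)dx$ and $N(\infty)=\frac12\int_0^\infty x^2J(x)dx$. Under (J1) we truncate \eqref{c0} at the length $\ell$ of the infected region: by Lemma \ref{k}, there is a unique $k(\ell)\in(0,c_0]$ with
\begin{equation}\label{kdef}
k(\ell)=\mu\int_0^\ell P(z)\Phi_{k(\ell)}(z)dz.
\end{equation}
Let $X(t)$ be the solution of
\begin{equation}\label{X}
X'=k(2X),\qquad X(0)=1.
\end{equation}

\begin{theorem}[Location of the fronts and limiting profile]\label{T1}
Assume {\bf(J1)} and {\bf(G3)}. For every spreading solution of \eqref{FB} there are constants $\xi_\pm$ such that, as $t\to\infty$,
\[
h(t)=X(t)+\xi_++o(1),\qquad -g(t)=X(t)+\xi_-+o(1),\qquad h'(t),\,-g'(t)\to c_0,
\]
and
\[
\max_{g(t)\le x\le h(t)}\big|\bU(t,x)-\bW\big(\min\{h(t)-x,\ x-g(t)\}\big)\big|\to0.
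\]
\end{theorem}

We show in Section 2 that $\Phi_\kappa$ is differentiable and nonincreasing in $\kappa$. Hence we may define
\begin{equation}\label{Lambda}
\Lambda:=\mu K_1\Big(1-\mu\int_0^\infty P\,\partial_\kappa\Phi_\kappa\big|_{\kappa=c_0}dz\Big)^{-1}=\frac{K_1\mu^2}{c_0}\,\frac{dc_0}{d\mu}>0,
\end{equation}
where the second equality follows by differentiating \eqref{c0}.

\begin{theorem}[The exact delay]\label{T2}
Under the assumptions of Theorem \ref{T1}, the following hold for $h(t)$, and likewise for $-g(t)$.
\begin{itemize}
\item[(i)] $h(t)-c_0t$ has a finite limit if and only if $\int_0^\infty x^2J(x)dx<\infty$.
\item[(ii)] If $\int_0^\infty x^2J(x)dx=\infty$, then $c_0t-h(t)\sim\frac{\Lambda}{2c_0}N(2c_0t)$.
\item[(iii)] If $G\in C^2$ and $E\in L^2(0,\infty)$, then $h(t)-c_0t+\frac{\Lambda}{2c_0}N(2c_0t)$ has a finite limit.
\end{itemize}
\end{theorem}

Here and below, $\sim$ means that the ratio tends to $1$.

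\begin{remark}{\rm
If $J(x)\sim\lambda|x|^{-\gamma}$ with $2<\gamma<3$, then
\[
c_0t-h(t)\sim\frac{\lambda\Lambda(2c_0)^{2-\gamma}}{(\gamma-1)(\gamma-2)(3-\gamma)}\,t^{3-\gamma}.
\]
If $J(x)=\lambda|x|^{-3}$ for large $|x|$ and $G\in C^2$, then $h(t)=c_0t-\frac{\lambda\Lambda}{4c_0}\ln t+C+o(1)$.}
\end{remark}

Now let (J1) fail. Replacing $u$ by $K_1$ in the free boundary conditions suggests the law
\begin{equation}\label{law}
h'(t)\sim-g'(t)\sim\mu K_1M\big(h(t)-g(t)\big),
\end{equation}
which implies
\begin{equation}\label{intlaw}
-g(t)\sim h(t),\qquad\int_1^{h(t)}\frac{dr}{M(2r)}\sim\mu K_1t.
\end{equation}
This law is not true for all kernels, because the fronts can outrun the region where $u$ is close to $K_1$. The deciding condition is
\begin{itemize}
\item[\bf(H)] $\displaystyle\lim_{\ell\to\infty}\int_0^\ell J(y)e^{\theta y/M(\ell)}dy=\infty$ for every $\theta>0$.
\end{itemize}

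\begin{theorem}[Criterion for the law of acceleration]\label{T3}
Suppose that {\bf(J1)} fails.
\begin{itemize}
\item[(i)] If {\bf(H)} holds, then for every $\mu>0$, every spreading solution satisfies \eqref{law} and \eqref{intlaw}.
\item[(ii)] If {\bf(H)} fails, choose $\theta,C_0>0$ such that
\begin{equation}\label{notH}
\int_0^\ell J(y)e^{\theta y/M(\ell)}dy\le C_0
\end{equation}
for arbitrarily large $\ell$. If $\mu>16\,(2dC_0+c+G'(0))/(\theta K_1)$, then no spreading solution satisfies \eqref{law}. If moreover \eqref{notH} holds for all large $\ell$, then none satisfies \eqref{intlaw}.
\end{itemize}
\end{theorem}

\begin{remark}\label{examples}{\rm
The following examples, all with $M(\infty)=\infty$, are verified at the end of Section 4. Condition (H) holds if $\limsup_{\ell\to\infty}\ell P(\ell)/M(\ell)<1$, in particular if $P$ is regularly varying with negative index. It also holds if $J$ is comparable at infinity to $|x|^{-\gamma}$ with $1<\gamma\le2$, or to $|x|^{-1}(\ln|x|)^{-\beta}$ with $\beta>1$. If $P(x)=(\ln\ln x)^{-\beta}$ for large $x$, with $\beta>0$, then (H) holds exactly when $\beta>1$. For $\beta<1$, both \eqref{law} and \eqref{intlaw} fail for every $\mu>0$.}
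\end{remark}

\begin{remark}{\rm
Theorem \ref{T3} does not use (G3). We do not treat the case $G'(K_1)=ab/c$ under (J1), and we do not determine the true rate in case (ii) of Theorem \ref{T3}.}
\end{remark}

The barriers used for Theorem \ref{T1} are of the type introduced by Fife and McLeod \cite{FM}. The step that improves the shift follows \cite{DMZ} and the squeezing method of Chen \cite{Chen}. The new ingredient is the variable speed \eqref{kdef}. It absorbs the only error that need not be integrable in time, so that the first moment suffices.

Section 2 contains the preliminary results, in particular the dependence of the semi-wave on its speed. Theorems \ref{T1} and \ref{T2} are proved in Section 3, and Theorem \ref{T3} in Section 4.

\section{Comparison and semi-waves}

Throughout, $(u,v,g,h)$ is a spreading solution. We extend $\bU(t,\cdot)$ by zero outside $[g(t),h(t)]$, and $\bW_\kappa$ by zero to $z<0$. Vector inequalities are componentwise, $|\cdot|$ is the maximum norm, and $\one=(1,1)$. We extend $G$ to $\R$, keeping its regularity and $G'>0$. From \cite[Section 2 and the proof of Lemma 3.14]{ZZLD} we know that $h'>0>g'$, and that for some constant $A$,
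\begin{equation}\label{bounds}
0\le u,v\le A,\qquad\limsup_{t\to\infty}\ \sup_x\bU(t,x)\le\bK.
\end{equation}

For any quadruple $(u,v,g,h)$, define the defects
\begin{align*}
\cD_1&=u_t-d\int_g^hJ(x-y)u\,dy+(d+a)u-cv,&\cD_2&=v_t+bv-G(u),\\
\cD_3&=h'-\mu\int_g^hP(h-x)u\,dx,&\cD_4&=-g'-\mu\int_g^hP(x-g)u\,dx.
\end{align*}
We consider quadruples with $g,h\in C^1$, and with $u,v$ continuous on the closed region and $C^1$ in $t$ inside it. Such a quadruple is an \emph{upper barrier} if all $\cD_j>0$ and $u,v>0$ on the closed region. It is a \emph{lower barrier} if all $\cD_j<0$ and $u,v<0$ on the lateral boundary.

\begin{lemma}\label{CP}
Let $(u_i,v_i,g_i,h_i)$, $i=1,2$, be defined for $t\ge T$. Suppose that the first is a lower barrier and the second is the solution, or that the first is the solution and the second is an upper barrier. If
\[
[g_1,h_1]\subset(g_2,h_2),\qquad u_1<u_2\ \text{ and }\ v_1<v_2\ \text{ on }[g_1,h_1]
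\]
at $t=T$, then the same holds for all $t\ge T$.
\end{lemma}

\begin{proof}
Otherwise there is a first time at which a strict inequality fails, and at that time all the weak ones hold. Note that $u_2\ge0$. If $h_1=h_2$, then $h_1'\ge h_2'$, whereas the signs of $\cD_3$ give $h_1'<h_2'$. The case $g_1=g_2$ is the same. If $u_1=u_2$ at some point, the boundary signs force this point to lie in $(g_1,h_1)$. There $\partial_t(u_2-u_1)\le0$, whereas the signs of $\cD_1$ give $\partial_t(u_2-u_1)>0$. The case $v_1=v_2$ is excluded in the same way by $\cD_2$ and $G'>0$.
\end{proof}

In the rest of this section and in Section 3 we assume (J1) and (G3). Let $Y$ be the space of continuous functions on $[0,\infty)$ with a finite limit at infinity, with the supremum norm.

\begin{lemma}\label{wave}
Let $\kappa\in(0,\kappa^*)$.
\begin{itemize}
\item[(i)] $\Phi_\kappa'>0$ on $[0,\infty)$, $\Psi_\kappa'>0$ on $(0,\infty)$, and $\bW_\kappa'(z)\to0$ as $z\to\infty$.
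\item[(ii)] The maps $\kappa\mapsto\bW_\kappa$ and $\kappa\mapsto\bW_\kappa'$ are $C^1$ into $Y^2$, and $C^2$ if $G\in C^2$. Moreover $\partial_\kappa\bW_\kappa\le0$.
\item[(iii)] $K_1-\Phi_\kappa\in L^1(0,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
Define positive operators on $Y$ by
\[
\cJ\phi(z)=\int_0^\infty J(z-y)\phi(y)dy,\qquad\cR_p\phi(z)=\frac1\kappa\int_0^ze^{-p(z-y)/\kappa}\phi(y)dy\quad(p>0).
\]
Then $\|\cJ\|\le1$, $\|\cR_p\|\le1/p$, and $\cR_p$ is smooth in $\kappa$ in operator norm. By \eqref{SW}, $\Psi_\kappa=\cR_bG(\Phi_\kappa)$ and $\Phi_\kappa$ solves
\begin{equation}\label{fix}
\phi=\cR_{d+a}\big[d\cJ\phi+c\cR_bG(\phi)\big].
\end{equation}

\textbf{Step 1:} Positivity. We claim that for $w\in Y$,
\begin{equation}\label{pos}
w\ge0,\quad w(\infty)>0,\quad w\ge d\cR_{d+a}\cJ w\quad\Longrightarrow\quad w\ge\delta\min\{z,1\}\text{ for some }\delta>0.
\end{equation}
Let $z_0\ge0$ be minimal with $w>0$ on $(z_0,\infty)$. Since $J(0)>0$, we have $\cJ w>0$ near $z_0$. If $z_0>0$, this gives $w>0$ near $z_0$, a contradiction. So $z_0=0$ and $\cJ w(0)>0$, and \eqref{pos} follows.

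In particular $\Phi_\kappa$ is comparable to $\min\{z,1\}$, and $\Phi_\kappa'(0)>0$. As $\Phi_\kappa(0)=0$, we have $(\cJ\Phi_\kappa)'=\cJ\Phi_\kappa'\ge0$. Differentiating \eqref{SW} therefore gives $\kappa\Phi_\kappa''\ge-(d+a)\Phi_\kappa'$ and $\Psi_\kappa'=\cR_b(G'(\Phi_\kappa)\Phi_\kappa')$. This yields the positivity in (i). The limit in (i) is read off from \eqref{SW}.

\textbf{Step 2:} The linearised problem. Put
\[
\cT\phi=\cR_{d+a}\big[d\cJ\phi+c\cR_b(G'(\Phi_\kappa)\phi)\big].
\]
We claim that $\phi\in Y$ and $\phi\le\cT\phi$ imply $\phi\le0$. Since $\cT\phi\le C\min\{z,1\}$, there is a least $m\ge0$ with $\phi\le m\Phi_\kappa$. Suppose $m>0$, and let $w=m\Phi_\kappa-\phi$. Then
\[
w\ge\cT w+m(\Phi_\kappa-\cT\Phi_\kappa)=\cT w+mc\,\cR_{d+a}\cR_b\big[G(\Phi_\kappa)-G'(\Phi_\kappa)\Phi_\kappa\big].
\]
The last bracket is nonnegative by (G2), and has a positive limit by (G3). So \eqref{pos} applies to $w$, which contradicts the minimality of $m$. The claim follows, and hence $I-\cT$ is injective.

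Let $\cT_\infty$ be $\cT$ with $G'(\Phi_\kappa)$ replaced by $G'(K_1)$. By (G3), $\|\cT_\infty\|\le(d+cG'(K_1)/b)/(d+a)<1$. The operator $\cT-\cT_\infty$ is compact, since it maps the unit ball to a uniformly Lipschitz family that tends to zero uniformly at infinity. By the Fredholm alternative, $I-\cT$ is invertible.

\textbf{Step 3:} Proof of (ii). The implicit function theorem gives a curve $\kappa'\mapsto\phi_{\kappa'}\in Y$ of solutions of \eqref{fix} through $\Phi_\kappa$, as smooth as $G$. Letting $z\to\infty$ in \eqref{fix} shows that $\phi_{\kappa'}(\infty)=K_1$ for $\kappa'$ near $\kappa$. The differential form of \eqref{fix} shows that $\phi_{\kappa'}'\to\Phi_\kappa'$ uniformly as $\kappa'\to\kappa$. Hence $\phi_{\kappa'}$ is comparable to $\min\{z,1\}$.

Two solutions $\phi_1,\phi_2$ of \eqref{fix} with these properties coincide. Indeed, let $m\ge1$ be least with $\phi_1\le m\phi_2$. Then $G(\phi_1)\le G(m\phi_2)\le mG(\phi_2)$. If $m>1$, \eqref{pos} applies to $m\phi_2-\phi_1$ and contradicts minimality. So $\phi_1\le\phi_2$, and equality follows by symmetry.

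Thus $\phi_{\kappa'}=\Phi_{\kappa'}$, and the regularity of $\Psi_\kappa$ and $\bW_\kappa'$ follows from \eqref{SW}. Differentiating \eqref{SW} in $\kappa$, we find that $(\phi,\psi)=\partial_\kappa\bW_\kappa$ satisfies
\[
\psi=\cR_b\big(G'(\Phi_\kappa)\phi-\Psi_\kappa'\big),\qquad\phi=\cT\phi-\cR_{d+a}\big(\Phi_\kappa'+c\cR_b\Psi_\kappa'\big)\le\cT\phi.
\]
By Step 2, $\phi\le0$, and then $\psi\le0$.

\textbf{Step 4:} Proof of (iii). Let $f(s)=cG(s)/b-as$. By \eqref{SW},
\[
f(\Phi_\kappa)=\kappa\Big(\Phi_\kappa+\frac cb\Psi_\kappa\Big)'+d(\Phi_\kappa-\cJ\Phi_\kappa).
\]
By monotonicity, $\int_0^R[\Phi_\kappa(z)-\Phi_\kappa(z-y)]dz\le K_1\max\{y,0\}$ for all $R>0$. Hence
\[
\int_0^Rf(\Phi_\kappa)dz\le\kappa\Big(K_1+\frac cbK_2\Big)+dK_1M(\infty).
\]
Since $f\ge0$ on $[0,K_1]$, $f(K_1)=0$ and $f'(K_1)<0$, this proves (iii).
\end{proof}

\begin{lemma}\label{k}
For each $\ell>0$, \eqref{kdef} has a unique solution $k(\ell)\in(0,c_0]$. The function $k$ is $C^1$, $0\le k'(\ell)\le\mu K_1P(\ell)$, and
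\[
c_0-k(\ell)=(\Lambda+o(1))E(\ell)\quad\text{as }\ell\to\infty.
\]
If $G\in C^2$, then $c_0-k(\ell)=\Lambda E(\ell)+O(E(\ell)^2+P(\ell))$.
\end{lemma}

\begin{proof}
Let $F(\kappa,\ell)=\kappa-\mu\int_0^\ell P\Phi_\kappa$. By Lemma \ref{wave}, $\partial_\kappa F\ge1$, and $F\le\kappa-\mu\int_0^\ell P\Phi<0$ for small $\kappa$. Also
\[
0\le F(c_0,\ell)=\mu\int_\ell^\infty P\Phi\le\mu K_1E(\ell).
\]
This gives existence, uniqueness and $c_0-k(\ell)\le\mu K_1E(\ell)$. The assertions on $k'$ follow from the implicit function theorem.

For some $\tilde\kappa\in[k(\ell),c_0]$ we have $F(c_0,\ell)=(c_0-k(\ell))\,\partial_\kappa F(\tilde\kappa,\ell)$. The difference $\mu K_1E(\ell)-F(c_0,\ell)=\mu\int_\ell^\infty P(K_1-\Phi)$ is both $o(1)E(\ell)$ and $O(P(\ell))$, the latter by Lemma \ref{wave}(iii). Finally $\partial_\kappa F(\tilde\kappa,\ell)\to\mu K_1/\Lambda$, with error $O(E(\ell))$ if $G\in C^2$.
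\end{proof}

\section{Spreading with finite speed}

Let $\tau(s)=\int_1^sdr/k(2r)$. Then $\tau(X(t))=t$ and $\tau'(s)\to1/c_0$. Below, $o(1)$ refers to $t\to\infty$ and is uniform in $x\in\R$. We begin with a stability estimate.

\begin{lemma}\label{barrier}
There are $C_*,\epsilon_*>0$ and, for each $\epsilon\in(0,\epsilon_*]$, a number $s_\epsilon$, such that the following hold for all $T\ge0$, $s_0\ge s_\epsilon$ and $x_0\in\R$.
\begin{itemize}
\item[(i)] Suppose $[g(T),h(T)]\subset(x_0-s_0,x_0+s_0)$ and $\bU(T,x)\le\bW(s_0-|x-x_0|)+\epsilon\one$ on $\R$. Then, for some $\zeta\le c_0[\tau(s_0)-T]+C_*\epsilon$,
\begin{gather*}
h(t)-x_0,\ x_0-g(t)\le X(t)+\zeta+o(1),\\
\bU(t,x)\le\bW(X(t)+\zeta-|x-x_0|)+o(1).
\end{gather*}
\item[(ii)] Suppose $[-s_0,s_0]\subset(g(T),h(T))$ and $\bU(T,\cdot)\ge\bK-\epsilon\one$ on $[-s_0,s_0]$. Then, for some $\zeta\in\R$,
\[
h(t),\ -g(t)\ge X(t)+\zeta-o(1),\qquad\bU(t,x)\ge\bW(X(t)+\zeta-|x|)-o(1).
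\]
\end{itemize}
\end{lemma}

\begin{proof}
By translation we may construct the barriers with $x_0=0$. On $|x|\le s(t)$ we take
\[
u^\pm=\Phi_k(z)\pm q(t),\qquad v^\pm=\Psi_k(z)\pm q(t)\chi(z),\qquad h^\pm=-g^\pm=s(t),
\]
where $z=s(t)-|x|$, $k=k(2s(t))$, and
\begin{equation}\label{s}
s'=k(2s)\pm\sigma q,\qquad s(T)=s_0.
\end{equation}
The constant $\sigma$ and the positive functions $q,\chi$ are chosen below. The weight $\chi$ is needed because $\Psi_k'(0)=0$.

\textbf{Step 1:} The error terms. Put
\[
\rho(s)=K_1-\Phi(s/2)+P(s/2).
\]
This function is nonincreasing, and it is integrable by (J1) and Lemma \ref{wave}(iii). Suppose for now that $k$ and $s'$ lie in $[c_0/2,2c_0]$. Then $\dot k:=\frac{d}{dt}k(2s(t))$ satisfies $|\dot k|\le4c_0\mu K_1P(2s)$. Changing variables gives
\[
\int_{-s}^sJ(x-y)\Phi_k(s-|y|)dy=\cJ\Phi_k(z)-e_1,\qquad\mu\int_{-s}^sP(s-y)\Phi_k(s-|y|)dy=k-\mu e_2,
\]
where the second identity uses \eqref{kdef}, and
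\[
e_1=\int_s^\infty J(z-y)[\Phi_k(y)-\Phi_k(2s-y)]dy,\qquad e_2=\int_s^{2s}P(y)[\Phi_k(y)-\Phi_k(2s-y)]dy.
\]
We have $\Phi\le\Phi_k\le K_1$ and $z\le s$. Splitting the first integral at $y=3s/2$, we get
\[
0\le e_1\le K_1-\Phi(s/2)+K_1P(s/2),\qquad0\le e_2\le P(s)\|K_1-\Phi\|_{L^1(0,\infty)}.
\]
So there is $C_1$, depending only on the data of the equations, with
\[
|\dot k|\,|\partial_\kappa\bW_k|+de_1+\mu e_2\le C_1\rho(s).
\]

\textbf{Step 2:} Choice of $\chi$ and $\sigma$. By (G3) we can fix $\beta,\delta>0$ with
\[
a-c\beta>\delta,\qquad(b-\delta)\beta>G'(K_1).
\]
Let $\Gamma=\max_{[-1,K_1+1]}G'$ and $\chi(z)=\beta(1-\frac12e^{-\nu z})$, where $\nu\ge1$ is so large that $\frac{c_0}2\chi'>\Gamma$ on $[0,1/\nu]$. Next fix $R>1$ and $q_1\in(0,1)$ such that
\[
(b-\delta)\chi(z)>G'(\eta)\quad\text{for }z\ge R,\ \eta\in[\Phi(R)-q_1,K_1+q_1].
\]
By Lemma \ref{wave} we can then fix $\sigma>\mu M(\infty)+C_1$ such that $\sigma\Psi_\kappa'>\Gamma$ on $[1/\nu,R]$ for all $\kappa\in[c_0/2,c_0]$. Considering the three ranges of $z$ in turn, we obtain
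\begin{equation}\label{bracket}
Q:=\sigma\Psi_k'(z)+\frac{c_0}2\chi'(z)+(b-\delta)\chi(z)-G'(\eta)>0\quad\text{if }z\ge0,\ |\eta-\Phi_k(z)|\le q_1.
\end{equation}

\textbf{Step 3:} Choice of $q$. Let $q_0=(2+4/\beta)\epsilon$, and take $\epsilon_*$ so small that $q_0\le\min\{q_1,c_0/(4\sigma)\}$. Put $C_2=\delta+C_1+2C_1/\beta$. Choose $s_\epsilon$ so that, for $s_0\ge s_\epsilon$,
\[
k(2s_0)\ge\frac34c_0,\qquad C_2\rho(s_0)\le\delta q_0,\qquad\frac{2C_2}{c_0}\int_{s_0}^\infty\rho\le q_0.
\]
With $\tilde\rho(t)=\rho(s_0+c_0(t-T)/2)$, define $q$ by
\[
q'=-\delta q+C_2\tilde\rho,\qquad q(T)=q_0.
\]
Since $\tilde\rho$ is nonincreasing and $C_2\ge\delta$, we have $\tilde\rho\le q\le q_0$. Also $q\to0$ and $\int_T^\infty q\le2q_0/\delta$. By \eqref{s}, $k$ and $s'$ stay in $[c_0/2,2c_0]$, as supposed in Step 1. In particular $\rho(s(t))\le\tilde\rho(t)$.

\textbf{Step 4:} Verification. Using \eqref{SW}, Step 1, $\beta/2\le\chi\le\beta$ and the mean value theorem, we find
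\begin{align*}
\pm\cD_1&\ge\sigma q\Phi_k'+q'+(a-c\chi)q-C_1\tilde\rho\ge(a-c\beta-\delta)q>0,\\
\pm\cD_2&\ge q\big[\sigma\Psi_k'+s'\chi'+b\chi-G'(\eta)\big]+q'\chi-C_1\tilde\rho\ge qQ>0,\\
\pm\cD_3=\pm\cD_4&\ge\big(\sigma-\mu M(\infty)\big)q-C_1\tilde\rho>0.
\end{align*}
Thus the sign $+$ gives an upper barrier and the sign $-$ a lower barrier. Since $\bW\le\bW_k\le\bK$ and $\min\{q_0,q_0\beta/2\}>\epsilon$, the hypotheses of (i) and (ii) give the strict initial ordering required in Lemma \ref{CP}.

Finally, \eqref{s} gives
\[
\tau(s(t))-\tau(X(t))=\tau(s_0)-T\pm\int_T^t\frac{\sigma q}{k}\,dt'.
\]
Hence $s(t)-X(t)$ converges to a number $\zeta$ with $|\zeta-c_0[\tau(s_0)-T]|\le4\sigma q_0/\delta=:C_*\epsilon$. As $q\to0$, $\bW_k\to\bW$ uniformly and $\bW$ is Lipschitz, the conclusions follow from Lemma \ref{CP}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}:}

\textbf{Step 1:} Bounded shifts. By \eqref{bounds}, Lemma \ref{barrier}(i) applies with $x_0=0$ and $\epsilon=\epsilon_*$ if we take first $T$ and then $s_0$ large. By the definition of spreading, Lemma \ref{barrier}(ii) applies with $s_0=s_{\epsilon_*}$ and $T$ large. So there is $C_3$ such that $|h-X|+|g+X|\le C_3$ for large $t$, and
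\begin{equation}\label{sand}
\bW(X(t)-C_3-|x|)-o(1)\le\bU(t,x)\le\bW(X(t)+C_3-|x|)+o(1).
\end{equation}

\textbf{Step 2:} There is $\delta_0>0$ with $h'(t)\ge\delta_0$ for large $t$. Fix $r_0\in(0,1)$ with $J>0$ on $[-r_0,r_0]$. Since $h'\le\mu AM(\infty)$, there is $\vartheta>0$ with $h(t)-h(t-\vartheta)\le r_0/4$ for all $t\ge\vartheta$. By \eqref{sand} there is $R$ such that, for large $t$, we have $u(t-\vartheta,\cdot)\ge K_1/2$ on the leftmost unit subinterval $I_0$ of
\[
I=[h(t-\vartheta)-R-1,\ h(t-\vartheta)].
\]
Let $\cJ_I\phi(x)=\int_IJ(x-y)\phi(y)dy$. During $[t-\vartheta,t]$ we have $u_t\ge d\cJ_Iu-(d+a)u$ on $I$. Iterating the integral form of this inequality gives
\[
u(t,\cdot)\ge\frac{K_1}2e^{-(d+a)\vartheta}\frac{(d\vartheta)^m}{m!}\cJ_I^m1_{I_0}\quad\text{on }I,\text{ for every }m\ge1.
\]
For large $m$ the right side is continuous and positive on $I$, and its minimum $\delta_1$ does not depend on $t$. Therefore $h'(t)\ge\mu\delta_1\int_{r_0/4}^{r_0/2}P>0$.

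\textbf{Step 3:} Compactness. Fix $R>0$, and let $t$ be large and $h(t)-R\le x_1<x_2\le h(t)$. Define $t_i$ by $h(t_i)=x_i$. By Step 2, $t-t_1\le R/\delta_0$ and $t_2-t_1\le(x_2-x_1)/\delta_0$. Since $\bU_t$ is bounded, $|\bU(t_2,x_1)-\bU(t_2,x_2)|\le C(x_2-x_1)$. Gronwall's inequality on $[t_2,t]$ now yields
\[
|\bU(t,x_1)-\bU(t,x_2)|\le C_R\big(x_2-x_1+\|J(\cdot+x_2-x_1)-J\|_{L^1}\big).
\]
So every sequence $t_n\to\infty$ has a subsequence along which
\[
\bU(t_n+t,X(t_n)+x)\to\hat\bU(t,x)=(\hat u,\hat v),\qquad h(t_n+t)-X(t_n)\to\hat h(t),
\]
locally uniformly in $(t,x)\in\R^2$. The limit $\hat\bU$ is continuous and vanishes for $x\ge\hat h(t)$. By dominated convergence in the integrated equations, it satisfies the first two equations of \eqref{FB} for $x<\hat h(t)$, with $g=-\infty$. Since $P\in L^1(0,\infty)$, we also have $\hat h\in C^1$ and
\[
\hat h'(t)=\mu\int_{-\infty}^{\hat h(t)}P(\hat h(t)-x)\hat u(t,x)dx=\lim_{n\to\infty}h'(t_n+t).
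\]

\textbf{Step 4:} The optimal shift and an alternative. Consider the set of $\xi\in\R$ such that
\begin{equation}\label{adm}
h(t)\le X(t)+\xi+o(1),\qquad\bU(t,x)\le\bW(X(t)+\xi-x)+o(1).
\end{equation}
By Step 1 it is nonempty and bounded below, and it is closed because $\bW$ is Lipschitz. Let $\xi_+$ be its minimum. Since $X(t_n+t)-X(t_n)\to c_0t$, any limit from Step 3 satisfies
\[
\hat h(t)\le c_0t+\xi_+,\qquad(w,\omega):=\bW(c_0t+\xi_+-x)-\hat\bU(t,x)\ge0.
\]
For $x<\hat h(t)$ we have
\[
w_t=dJ*w-(d+a)w+c\omega,\qquad\omega_t=-b\omega+G(\hat u+w)-G(\hat u).
\]
Let $x_*<\hat h(0)$. If $\omega(0,x_*)=0$, then $\omega_t(0,x_*)=0$, and so $w(0,x_*)=0$. If $w(0,x_*)=0$, then $w_t(0,x_*)=0$, and so $\omega(0,x_*)=0$ and $w(0,\cdot)=0$ near $x_*$. By connectedness, one of the following holds:
\begin{itemize}
\item[(a)] $w(0,\cdot)=\omega(0,\cdot)=0$ on $(-\infty,\hat h(0))$;
\item[(b)] $w(0,\cdot)>0$ and $\omega(0,\cdot)>0$ on $(-\infty,\hat h(0))$.
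\end{itemize}
In case (a), continuity gives $\Phi(\xi_+-\hat h(0))=0$. Hence $\hat h(0)=\xi_+$, and then $\hat h'(0)=c_0$. In case (b) we must have $\hat h(0)<\xi_+$. Indeed, equality would force $\hat h'(0)=c_0$ by tangency, whereas it also gives $c_0-\hat h'(0)=\mu\int_{-\infty}^{\xi_+}P(\xi_+-x)w(0,x)dx>0$.

\textbf{Step 5:} Case (b) is impossible. Suppose it holds. Choose $R>\xi_+-\hat h(0)$ with $|\bW'|\le1/(4C_*)$ on $[R,\infty)$. On the compact interval $[\xi_+-R-1,\hat h(0)]$ we have $\hat\bU(0,x)<\bW(\xi_+-x)$. So there is $\eta\in(0,1)$ with $\epsilon:=\eta/(2C_*)\le\epsilon_*$ such that
\[
\hat h(0)<\xi_+-\eta,\qquad\hat\bU(0,x)\le\bW(\xi_+-\eta-x)\quad\text{for }x\ge\xi_+-R-1.
\]
For $x\le\xi_+-R-1$, the choice of $R$ gives $\bW(\xi_+-x)\le\bW(\xi_+-\eta-x)+\frac\epsilon2\one$. We use local uniform convergence in the first range and \eqref{adm} in the second. For large $n$ this gives
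\[
h(t_n)<X(t_n)+\xi_+-\eta,\qquad\bU(t_n,x)\le\bW(X(t_n)+\xi_+-\eta-x)+\epsilon\one\quad\text{on }\R.
\]
By Step 1, we also have $g(t_n)>-X(t_n)-C_3-1$ and $\bU(t_n,x)\le\bW(X(t_n)+C_3+1+x)+\epsilon\one$. Define $s_0$ and $x_0$ by
\[
s_0+x_0=X(t_n)+\xi_+-\eta,\qquad s_0-x_0=X(t_n)+C_3+1.
\]
Then Lemma \ref{barrier}(i) applies with $T=t_n$ for large $n$, and shows that $\xi=\zeta+x_0$ satisfies \eqref{adm}. The number $x_0$ does not depend on $n$, and $c_0[\tau(s_0)-t_n]\to\xi_+-\eta-x_0$. Hence, for large $n$,
\[
\zeta+x_0\le\xi_+-\eta+C_*\epsilon+\frac\eta4=\xi_+-\frac\eta4.
\]
This contradicts the minimality of $\xi_+$.

\textbf{Step 6:} Conclusion. Every limit is in case (a). Therefore $h(t)-X(t)\to\xi_+$, $h'(t)\to c_0$, and $\bU(t,X(t)+x)\to\bW(\xi_+-x)$ locally uniformly in $x$. By \eqref{sand}, $\bU(t,x)$ is as close to $\bK$ as we wish on $0\le x\le X(t)-R$ when $R$ and $t$ are large. So $\bU(t,x)-\bW(h(t)-x)\to0$ uniformly for $x\ge0$. The same argument applies to the reflected solution, and the theorem follows. \hfill$\Box$

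\medskip
\noindent{\bf Proof of Theorem \ref{T2}:} By Theorem \ref{T1} it suffices to treat $X(t)$. From $\tau(X(t))=t$ we get
\begin{equation}\label{delay}
c_0t-X(t)=-1+\int_1^{X(t)}\frac{c_0-k(2r)}{k(2r)}dr.
\end{equation}
By Lemma \ref{k}, the integrand is $(\Lambda/c_0+o(1))E(2r)$. So \eqref{delay} converges if $N(\infty)<\infty$, and otherwise it is asymptotic to $\frac\Lambda{2c_0}N(2X(t))$. Since $N$ is increasing and concave, $N(0)=0$ and $X(t)\sim c_0t$, we have $N(2X(t))\sim N(2c_0t)$. This proves (i) and (ii).

In case (iii), the integrand differs from $\Lambda E(2r)/c_0$ by an integrable function. Hence $c_0t-X-\frac\Lambda{2c_0}N(2X)$ converges, and
\[
|N(2c_0t)-N(2X)|\le CE(2X-2)\big(1+N(2X)\big).
\]
The right side tends to zero. Indeed, $E$ is monotone and in $L^2$, so that $E(\ell)=o(\ell^{-1/2})$ and $N(\ell)=O(\ell^{1/2})$. \hfill$\Box$

\section{Accelerated spreading}

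In this section (J1) fails and (G3) is not assumed. Then $P>0$, and $M$ is strictly increasing and concave, with $M(0)=0$, $M(\ell)\to\infty$ and $M(\ell)/\ell\to0$. Put $L=h-g$. By \eqref{bounds},
\begin{equation}\label{upper}
h',\,-g'\le\mu AM(L),\qquad h',\,-g'\le(1+o(1))\mu K_1M(L).
\end{equation}
Fix $\epsilon\in(0,1/4)$. We call a set $I$ \emph{saturated at time $t_0$} if $u\ge(1-\epsilon)K_1$ on $[t_0,\infty)\times I$. Define $D(\ell)$ by
\[
M(D(\ell))=\epsilon M(\ell).
\]
The function $D$ increases to infinity, and $D(\ell)\le\epsilon\ell$ by concavity.

Our first lemma says that a source of size $\eta$ produces saturation in time $O(\ln(1/\eta))$.

\begin{lemma}\label{seed}
There are $R,C_4>0$ with the following property. Let $\eta\in(0,1/2]$ and $[x-R,x+R]\subset[g(t_0),h(t_0)]$. If $J*u\ge K_1\eta/4$ on $[t_0,t_0+1]\times[x-R,x+R]$, then $\{x\}$ is saturated at time $t_0+C_4\ln(1/\eta)$.
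\end{lemma}

\begin{proof}
Consider the first two equations of \eqref{FB} on the fixed interval $[-R,R]$. We use the following facts from \cite[Lemma 3.1, Corollary 3.6 and Lemma 3.8]{ZZLD}. This problem obeys the comparison principle. For large $R$ it has a unique positive continuous steady state $\mathbf S_R$, which attracts uniformly all solutions with positive continuous data. Finally, $\mathbf S_R(0)\to\bK$ as $R\to\infty$.

Fix $R$ with $\mathbf S_R(0)>(1-\epsilon)\bK$, and $\gamma>0$ with $\mathbf S_R\ge3\gamma\one$. Let $\mathbf w$ be the solution with initial value $\gamma\one$. There is $T_1$ such that $\mathbf w(t,\cdot)\ge2\gamma\one$ and $\mathbf w(t,0)\ge(1-\epsilon)\bK$ for all $t\ge T_1$.

By (G2), $m\mathbf w$ is a lower solution for $0<m\le1$, while $\bU(\cdot,x+\cdot)$ is an upper solution for $t\ge t_0$. So a bound $\bU\ge m\gamma\one$ on $[x-R,x+R]$ improves to $\bU\ge2m\gamma\one$ after time $T_1$. Now integrate
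\[
u_t\ge\tfrac14dK_1\eta-(d+a)u,\qquad v_t\ge\frac{G(A)}Au-bv
\]
over $[t_0,t_0+1]$. This gives $\bU(t_0+1,\cdot)\ge c_1\eta\one$ on $[x-R,x+R]$, with $c_1>0$ independent of $\eta,x,t_0$. After $O(\ln(1/\eta))$ doublings we reach $\bU\ge\gamma\one$. One more comparison with $\mathbf w$ completes the proof.
\end{proof}

\begin{lemma}\label{jump}
Assume {\bf(H)} and let $B_1>0$. For every large $\ell$ there is $y\in(0,D(\ell)]$ with
\[
P(y)-P(\ell)\ge e^{-y/(B_1M(\ell))}.
\]
\end{lemma}

\begin{proof}
Write $m=B_1M(\ell)$, $D=D(\ell)$ and $\eta(y)=P(y)-P(\ell)$. Suppose that, for arbitrarily large $\ell$, we have $\eta(y)<e^{-y/m}$ on $(0,D]$. Then, by dominated convergence,
\[
\epsilon M(\ell)=M(D)\le m\int_0^\infty\min\{P(my),e^{-y}\}dy+DP(\ell)=o(M(\ell))+DP(\ell).
\]
Since $M(\ell)\ge\ell P(\ell)$, it follows that $D\ge\epsilon\ell/2$ for large such $\ell$. As $\eta$ is nonincreasing, we obtain $\eta(y)\le e^{-\epsilon y/(2m)}$ on all of $[0,\ell]$. With $p=\epsilon/(4m)$, integration by parts gives
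\[
\int_0^\ell J(y)e^{py}dy=\eta(0)+p\int_0^\ell\eta(y)e^{py}dy\le\frac32.
\]
This contradicts (H) with $\theta=\epsilon/(4B_1)$.
\end{proof}

It follows that the saturated region can expand faster than any fixed multiple of $M(\ell)$.

\begin{lemma}\label{fast}
Assume {\bf(H)} and let $B>0$. Let $I_0=[g(t_0)+R,h(t_0)-R]$. Suppose that $[\alpha,\beta]\subset I_0$ is saturated at time $t_0$, and that $\ell=\beta-\alpha$ exceeds a constant depending on $B$ and $\epsilon$. Then $[\alpha-D(\ell),\beta+D(\ell)]\cap I_0$ is saturated at time $t_0+D(\ell)/(BM(\ell))$.
\end{lemma}

\begin{proof}
Take $y$ from Lemma \ref{jump} with $B_1=3C_4B$, and let $\eta=P(y)-P(\ell)\le1/2$. Then $y\ge B_1M(\ell)\ln2\ge2R$ for large $\ell$.

Let $[\alpha',\beta']\supset[\alpha,\beta]$ be saturated at a time $t'\ge t_0$. If $x$ lies outside $[\alpha',\beta']$, at distance $y'\le y$ from it, then
\[
\int_{\alpha'}^{\beta'}J(x-x')dx'\ge P(y')-P(y'+\ell)\ge\eta.
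\]
If $x\in[\alpha',\beta']$, the integral is at least $\int_0^{\ell/2}J\ge1/4\ge\eta/2$. Hence $J*u\ge K_1\eta/4$ on $[t',\infty)\times[\alpha'-y,\beta'+y]$. By Lemma \ref{seed}, $[\alpha'-y/2,\beta'+y/2]\cap I_0$ is saturated at time $t'+C_4y/(B_1M(\ell))$. Applying this $\lceil2D(\ell)/y\rceil\le3D(\ell)/y$ times proves the lemma.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T3}(i):} Let $B=16\mu A$. Since the solution spreads, there are $t_1$ and an interval $I_1\subset[g(t_1)+R,h(t_1)-R]$ that is saturated at time $t_1$. We take its length $\ell_1$ so large that Lemma \ref{fast} applies and $D(\ell_1)\ge2R$. Given $t_n$ and $I_n=[\alpha_n,\beta_n]$ of length $\ell_n$, put
\begin{gather*}
D_n=D(\ell_n),\qquad\Delta_n=\frac{D_n}{BM(\ell_n)},\qquad t_{n+1}=t_n+\Delta_n,\\
I_{n+1}=[\alpha_n-D_n,\beta_n+D_n]\cap[g(t_n)+R,h(t_n)-R]\supset I_n.
\end{gather*}
By Lemma \ref{fast}, $I_n$ is saturated at time $t_n$ for every $n$. Also $\Delta_n=\epsilon D_n/(BM(D_n))\ge\epsilon/B$, so $t_n\to\infty$. Call $n$ \emph{good} if $h(t_n)-\beta_n\le D_n$ and $\alpha_n-g(t_n)\le D_n$.

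\textbf{Step 1:} Some $n$ is good. Otherwise, for every $n$ we have $\ell_{n+1}-\ell_n\ge D_n-R\ge D_n/2$, and $\ell_{n+1}\le2\ell_n$. Hence
\[
\int_{\ell_n}^{\ell_{n+1}}\frac{dr}{M(r)}\ge\frac{D_n}{4M(\ell_n)}=4\mu A\Delta_n.
\]
On the other hand, \eqref{upper} gives $\int_{L(t_n)}^{L(t_{n+1})}dr/M(r)\le2\mu A\Delta_n$. Summing over $n$ contradicts $\ell_n\le L(t_n)$.

\textbf{Step 2:} If $n$ is good, so is $n+1$. We have $L(t_n)\le\ell_n+2D_n\le2\ell_n$. As long as $L\le4\ell_n$, each front has speed at most $4\mu AM(\ell_n)$. So during $[t_n,t_{n+1}]$ each front advances by at most $D_n/4$, and $L$ does stay below $4\ell_n$. Since $n$ is good, $I_{n+1}=[g(t_n)+R,h(t_n)-R]$. The two gaps at time $t_{n+1}$ are therefore at most $R+D_n/4\le D_{n+1}$.

\textbf{Step 3:} Conclusion. For large $n$ and $t\in[t_n,t_{n+1}]$, Step 2 shows that $[g(t)+2D_n,h(t)-2D_n]\subset I_n$. By concavity, $M$ is subadditive and $M(2D_n)\le2\epsilon M(\ell_n)\le2\epsilon M(L(t))$. Thus
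\[
h',\,-g'\ge(1-\epsilon)\mu K_1\big[M(L-2D_n)-M(2D_n)\big]\ge(1-\epsilon)(1-4\epsilon)\mu K_1M(L).
\]
As $\epsilon$ is arbitrary, this and \eqref{upper} prove \eqref{law}. Then $-g\sim h$, so $M(L)\sim M(2h)$ by concavity, and integrating $h'/M(2h)\to\mu K_1$ gives \eqref{intlaw}. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{T3}(ii):} Let $t(\ell)$ be the time at which $L=\ell$, and put
\[
\Theta(\ell)=\int_{\ell/2}^\ell\frac{dr}{2\mu K_1M(r)}\le\frac{\ell}{2\mu K_1M(\ell)}.
\]
We claim that, for all large $\ell$ satisfying \eqref{notH},
\begin{equation}\label{slow}
t(\ell)-t(\ell/2)\ge\Big(1+\frac1{200}\Big)\Theta(\ell).
\end{equation}
We may assume that $t(\ell)-t(\ell/2)\le\ell/(\mu K_1M(\ell))$, since otherwise \eqref{slow} is clear. Write $t'=t(\ell/2)$. Between $t'$ and $t(3\ell/4)$, one of the fronts advances by at least $\ell/8$. By symmetry, let it be $h$.

Put $r_1=2dC_0+c+G'(0)$ and
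\[
\bar u=\bar v=A\exp\Big(r_1(t-t')-\frac{\theta\,(x-h(t'))}{M(\ell)}\Big).
\]
For $t'\le t\le t(\ell)$, any two points of $[g(t),h(t)]$ are within distance $\ell$. So \eqref{notH} gives $\int_g^hJ(x-y)\bar u\,dy\le2C_0\bar u$. Hence $(\bar u,\bar v)$ is an upper solution of the linear cooperative system obtained by replacing $G(u)$ with $G'(0)u$, for which $(u,v)$ is a lower solution. The two are ordered at $t=t'$ and on the lateral boundary. The maximum principle \cite[Lemma 2.1]{ZZLD} therefore gives $u\le\bar u$.

Consequently, for $t(3\ell/4)\le t\le t(\ell)$ and $x\ge h(t)-\ell/16$,
\[
u(t,x)\le A\exp\Big[\frac\ell{M(\ell)}\Big(\frac{r_1}{\mu K_1}-\frac\theta{16}\Big)\Big].
\]
This tends to $0$ as $\ell\to\infty$, by the assumption on $\mu$. For these $t$, \eqref{bounds} and $M(\ell/16)\ge M(L)/16$ then give
\[
h'\le\mu K_1\big[M(L)-M(\ell/16)\big]+o(M(L))\le\Big(\frac{15}{16}+o(1)\Big)\mu K_1M(L).
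\]
With \eqref{upper}, we get $L'\le(\frac{31}{32}+o(1))\,2\mu K_1M(L)$ while $L\in[3\ell/4,\ell]$. This range contributes at least a quarter of $\Theta(\ell)$. Using \eqref{upper} on the remaining range, we obtain $t(\ell)-t(\ell/2)\ge(1+\frac1{124}-o(1))\Theta(\ell)$, which proves \eqref{slow}.

The law \eqref{law} would imply $t(\ell)-t(\ell/2)\sim\Theta(\ell)$, so it fails. If \eqref{notH} holds for all large $\ell$, then summing \eqref{slow} over dyadic scales gives
\[
\limsup_{t\to\infty}\frac1t\int_1^{L(t)}\frac{dr}{2M(r)}<\mu K_1.
\]
The integral is an increasing concave function of $L$. So \eqref{intlaw}, which implies $L\sim2h$, would make the left side equal to $\mu K_1$. Hence \eqref{intlaw} fails too. \hfill$\Box$

\medskip
\noindent{\bf Verification of Remark \ref{examples}:} If \eqref{notH} holds along a sequence $\ell\to\infty$, then $P(y)-P(\ell)\le\min\{P(y),C_0e^{-\theta y/M(\ell)}\}$ for $0\le y\le\ell$. Integrating, we get $M(\ell)-\ell P(\ell)=o(M(\ell))$ along the sequence. This proves the first criterion. If $P$ is regularly varying with index $-\alpha\in[-1,0)$, then $\ell P(\ell)/M(\ell)\to1-\alpha$ by Karamata's theorem.

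Next, the integral in (H) is at least $e^{\theta\ell/(2M(\ell))}\int_{\ell/2}^\ell J$. So (H) holds whenever
\[
\ln\Big(1\Big/\int_{\ell/2}^\ell J\Big)=o\big(\ell/M(\ell)\big).
\]
For $J$ comparable to $|x|^{-\gamma}$, the left side is $O(\ln\ell)$, while $\ell/M(\ell)$ exceeds a positive power of $\ell$. For $J$ comparable to $|x|^{-1}(\ln|x|)^{-\beta}$, the left side is $O(\ln\ln\ell)$, while $\ell/M(\ell)$ is comparable to $(\ln\ell)^{\beta-1}$.

Finally let $P(x)=(\ln\ln x)^{-\beta}$ for large $x$. Then
\[
J(x)=\frac{\beta}{x\ln x\,(\ln\ln x)^{\beta+1}},\qquad\frac\ell{M(\ell)}\sim(\ln\ln\ell)^\beta.
\]
For $\beta>1$ the criterion just used applies. For $\beta\le1$, dominated convergence gives $\int_0^{M(\ell)}Je^{\theta y/M(\ell)}dy\to1/2$, while
\[
\int_{M(\ell)}^\ell Je^{\theta y/M(\ell)}dy\le C\,\frac{\ln(\ell/M(\ell))}{\ln\ell}\exp\big[(\theta+o(1))(\ln\ln\ell)^\beta\big].
\]
The right side tends to $0$ if $\beta=1$ and $\theta<1$, and for every $\theta$ if $\beta<1$. So (H) fails for $\beta\le1$. For $\beta<1$, \eqref{notH} holds for all large $\ell$ with $C_0=1$ and any $\theta$, and Theorem \ref{T3}(ii) covers every $\mu>0$. \hfill$\Box$

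\end{document}
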